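\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\h{\mathcal{H}}
\def\G{\mathcal{G}}
\def\e{\epsilon}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\Bin{\mathrm{Bin}}

\begin{document}
\title[Hamilton $\ell$-cycles]{Minimum $d$-degree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1\le\ell<k/2$, $\ell\le d\le k-1$ and large $n$, we determine the exact minimum $d$-degree that forces a Hamilton $\ell$-cycle in a $k$-uniform hypergraph on $n$ vertices. In particular, this settles the problem for loose Hamilton cycles for all $k$ and $d$. The result extends the codegree theorem of Han and Zhao and confirms the threshold conjectured by Gan, Han, Sun and Wang for $d\ge k-\ell$. We also show that the formula can fail when $d<\ell$.
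\end{abstract}

\maketitle

\section{Introduction}

Dirac's theorem \cite{Dirac} guarantees a Hamilton cycle in any graph on $n\ge3$ vertices whose degrees are all at least $n/2$. We study its analogues for $k$-uniform hypergraphs, or \emph{$k$-graphs}. The degree $\deg(S)$ of a vertex set $S$ in a $k$-graph $\h$ is the number of edges containing $S$, and the \emph{minimum $d$-degree} $\delta_d(\h)$ is the least degree of a $d$-set. The case $d=k-1$ is known as the minimum \emph{codegree}. An \emph{$\ell$-cycle} is a $k$-graph whose edges are intervals in a cyclic order of its vertices, with successive edges overlapping in exactly $\ell$ vertices. It is \emph{loose} if $\ell=1$, and it is a \emph{Hamilton} $\ell$-cycle of $\h$ if it is a spanning subgraph of $\h$. For $n$ divisible by $k-\ell$, let $h_d^\ell(k,n)$ be the least integer $h$ such that $\delta_d(\h)\ge h$ forces a Hamilton $\ell$-cycle in a $k$-graph $\h$ on $n$ vertices.

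The codegree case is well understood. For $\ell<k/2$ the threshold was found asymptotically by K\"uhn and Osthus \cite{KO}, Keevash, K\"uhn, Mycroft and Osthus \cite{KKMO}, and H\`an and Schacht \cite{HS}. Czygrinow and Molla \cite{CzMo} found it exactly for $k=3$, and Han and Zhao did so for all $k$.

\begin{theorem}\cite{HZ}\label{thmHZ}
If $1\le\ell<k/2$ and $n\in(k-\ell)\mathbb N$ is large, then $h_{k-1}^\ell(k,n)=\lceil\frac{n}{2(k-\ell)}\rceil$.
\end{theorem}

For the other $\ell$ with $(k-\ell)\nmid k$, the asymptotic codegree threshold is due to K\"uhn, Mycroft and Osthus \cite{KMO}. The exact problem was recently resolved by Gan, Han and Xu \cite{GHX} and Lu and Yuan \cite{LY}.

Much less is known for smaller $d$. Let $\ell<k/2$. The case $d=k-2$ was solved by Bu\ss, H\`an and Schacht \cite{BHS} and Han and Zhao \cite{HZ1} for $k=3$, and by Bastos, Mota, Schacht, Schnitzer and Schulenburg \cite{BMSSS} for $k\ge4$. For $d\le k-3$ we know of no exact result. Gan, Han, Sun and Wang \cite{GHSW} conjectured that
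\begin{equation}\label{eq:conj}
h_d^\ell(k,n)=\Big(1-\Big(1-\frac1{2(k-\ell)}\Big)^{k-d}+o(1)\Big)\binom n{k-d}
\end{equation}
whenever $d\ge k-\ell$, and proved this in part of that range. Han, Sun and Wang \cite{HSW} proved \eqref{eq:conj} for $(k,\ell,d)=(5,2,2)$.

We determine $h_d^\ell(k,n)$ for all $\ell<k/2$ and $d\ge\ell$. Throughout the paper we put
\[
s=k-\ell,\qquad m=k-d,\qquad N=n/s,
\]
and for $1\le j\le m$ we define
\[
\lambda_j=\max\{j/2,\,j-\ell\},\qquad a_j=\lceil\lambda_jN\rceil-1,\qquad
D_j(a)=\sum_{i=j}^m\binom ai\binom{n-d-a}{m-i}.
\]
Let $\xi_j=\binom{n-a_1-d-\ell-1}{m-\ell-1}$ if $j=1$ and $N$ is even, and let $\xi_j=0$ otherwise. A binomial coefficient with negative lower entry is zero.

\begin{theorem}[Main Result]\label{thmmain}
Let $1\le\ell<k/2$ and $\ell\le d\le k-1$, and let $n\in(k-\ell)\mathbb N$ be sufficiently large. Then
\[
h_d^\ell(k,n)=1+\max_{1\le j\le k-d}\big(D_j(a_j)+\xi_j\big).
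\]
\end{theorem}

For $d=k-1$ this is Theorem~\ref{thmHZ}, and for $\ell=1$ there is no restriction on $d$. Proposition~\ref{prop:fail} shows that the hypothesis $d\ge\ell$ cannot be dropped.

The lower bound comes from the following constructions. Split $n$ vertices into $A$ and $B$ with $|A|=a_j$, and let $\h_j$ consist of the $k$-sets with at least $j$ vertices in $A$. The $d$-sets of least degree lie in $B$, so $\delta_d(\h_j)=D_j(a_j)$. In a Hamilton $\ell$-cycle, let each vertex of $A$ share one unit equally among its edges. Each of the $N$ edges has exactly $2\ell$ vertices of degree two, so it receives at least $\lambda_j$. This is impossible because $|A|<\lambda_jN$. If $j=1$ and $N$ is even, we may also add all $k$-subsets of $B$ that contain a fixed $(\ell+1)$-set, which raises the minimum $d$-degree by $\xi_1$. An $\ell$-cycle uses at most one new edge, and $|A|<(N-1)/2$, so there is still no Hamilton $\ell$-cycle. The case $j=1$ is the usual space barrier \cite{KMO,HZ1,BMSSS}. Constructions that use other intersection sizes appear in work of Han and Zhao \cite{HZ2}.

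Let
\[
p_j=\lambda_j/s,\qquad \theta_j=\PP\big(\Bin(m,p_j)\ge j\big),\qquad\theta=\max_{1\le j\le m}\theta_j ,
\]
and call $j$ \emph{optimal} if $\theta_j=\theta$. Theorem~\ref{thmmain} gives $h_d^\ell(k,n)=(\theta+o(1))\binom nm$. The constant in \eqref{eq:conj} is $\theta_1$, and it is not always the answer. For $k=15$ and $\ell=d=1$ we have $\theta_{10}>0.4>\theta_1$. For fixed $\ell$ and $d$ and $k\to\infty$, we have $\theta_1\to1-e^{-1/2}$ but $\theta_{\lfloor k/2\rfloor}\to1/2$. On the other hand, \eqref{eq:conj} holds in a range that includes all $d\ge k-\ell$.

\begin{corollary}\label{cor}
If in addition $k\le\ell(2d+1)$, then $h_d^\ell(k,n)=\binom{n-d}{m}-\binom{n-d-a_1}{m}+\xi_1+1$.
\end{corollary}

As in \cite{HZ}, the proof of the upper bound splits according to whether $\h$ is close to one of the constructions. From now on $k,\ell,d$ are as in Theorem~\ref{thmmain} unless we say otherwise.

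\begin{definition}
A $k$-graph on $n$ vertices is \emph{$(j,\Delta)$-extremal} if it has a vertex set $A_0$ with $\big||A_0|-p_jn\big|\le\Delta n$ such that at most $\Delta n^k$ edges have fewer than $j$ vertices in $A_0$.
\end{definition}

\begin{theorem}[Nonextremal Case]\label{thmNE}
For every $\Delta>0$ there is $\gamma>0$ such that the following holds for large $n\in s\mathbb N$. A $k$-graph $\h$ on $n$ vertices with $\delta_d(\h)\ge(\theta-\gamma)\binom nm$ has a Hamilton $\ell$-cycle or is $(j,\Delta)$-extremal for some optimal $j$.
\end{theorem}

\begin{theorem}[Extremal Case]\label{thmE}
There is $\Delta>0$ such that the following holds for every optimal $j$ and large $n\in s\mathbb N$. A $(j,\Delta)$-extremal $k$-graph $\h$ on $n$ vertices with $\delta_d(\h)>D_j(a_j)+\xi_j$ has a Hamilton $\ell$-cycle.
\end{theorem}

Since $D_j(a_j)=(\theta_j+o(1))\binom nm$, these two theorems give Theorem~\ref{thmmain}.

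We now describe how the proof relates to earlier work. Theorem~\ref{thmNE} uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, and the difficulty lies in covering almost all vertices by paths. Linear programming duality turns this into an inequality for independent random variables, as in the work of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFHRRS} on matchings; see also \cite{GHSW}. When $d\ge k-2\ell$, the inequality is the sharp form of Feige's conjecture. Fu, Han, Wang, Yan, Zhang and Zhou \cite{Fu} recently deduced it from a theorem of Vlassis and Thomas \cite{VT}, which reduces it to bounding the volume of a cap of a simplex. We use the same theorem. For smaller $d$, however, we must handle a weighted sum of order statistics, and the extremal cap depends on the parameters. Our main new step, Proposition~\ref{prop:K}, finds all extremal caps. The extremal case is new for $j>1$, and for $j=1$ it requires a minimum degree variant of a theorem of Frankl and F\"uredi \cite{FF}.

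Sections 2 and 3 contain the proofs of Theorems~\ref{thmNE} and \ref{thmE}. Section 4 discusses the range $d<\ell$.

\smallskip
\textbf{Notation.} A \emph{path} always means an $\ell$-path, defined like an $\ell$-cycle but with a linear order. Its \emph{ends} are the sets of its first $\ell$ and last $\ell$ vertices, its \emph{joints} are the intersections of successive edges, and $e(P)$ is the number of edges of a path $P$. As $\ell<k/2$, the order within an end plays no role. We write $S+x$ for $S\cup\{x\}$. Constants in a hierarchy $a\ll b$ are chosen from right to left. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$ and on any subscripts.

\section{Proof of Theorem \ref{thmNE}}

\subsection{Auxiliary lemmas and proof of Theorem \ref{thmNE}}

We need four lemmas. In the first three, $\h$ is a $k$-graph on a set $V$ of $n$ vertices and $n$ is large.

\begin{lemma}[Connecting lemma]\label{lemC}
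If $\delta_d(\h)\ge0.9\theta\binom nm$, then any two disjoint $\ell$-sets are the ends of a path with $O(1)$ vertices.
\end{lemma}

\begin{lemma}[Absorbing lemma]\label{lemA}
For every $\gamma>0$ there is $\eta>0$ with the following property. If $\delta_d(\h)\ge0.95\theta\binom nm$, then $\h$ has a path $P_0$ on at most $\gamma n$ vertices such that, for each $U\subseteq V\setminus V(P_0)$ with $|U|\le\eta n$ and $s\mid|U|$, some path on $V(P_0)\cup U$ has the same ends as $P_0$.
\end{lemma}

For a nonnegative vector $x$, let $W(x)$ be the sum of its entries after halving the $2\ell$ largest ones (all of them, if there are fewer). Call $x$ \emph{heavy} if $W(x)\ge s$. The function $W$ is monotone, and appending zeros does not change it. Given weights on the vertices, an edge is heavy if its vector of weights is heavy.

\begin{lemma}[Path-cover lemma]\label{lemP}
For all $\alpha,\e\in(0,1)$ there is $C$ such that one of the following holds.
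\begin{enumerate}
\item[(i)] At most $C$ disjoint paths cover all but $3\alpha n$ vertices of $\h$.
\item[(ii)] Some $w:V\to[0,2s]$ with $\sum_vw(v)\le n$ vanishes on at least $\alpha n/2$ vertices and makes all but $\e n^k$ edges heavy.
\end{enumerate}
\end{lemma}

\begin{lemma}[Tail lemma]\label{lemT}
For every $\delta>0$ there is $\gamma>0$ with the following property. Let $X_1,\dots,X_m$ be independent copies of a random variable $X\in[0,2s]$ with $\EE X\le1$. If $(X_1,\dots,X_m)$ is heavy with probability at least $\theta-\gamma$, then some optimal $j$ satisfies
\[
\PP(|X-1/p_j|\le\delta)\ge p_j-\delta\quad\text{and}\quad\PP(X\le\delta)\ge1-p_j-\delta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmNE}]
Choose $1/n\ll\e\ll\alpha\ll\eta\ll\gamma\ll\delta\ll\Delta,1/k$, and take $P_0$ from Lemma~\ref{lemA}. By standard concentration, a random set $R\subseteq V\setminus V(P_0)$ of size $\lfloor\eta n/2\rfloor$ is likely to be such that every $d$-set forms an edge with at least $0.95\theta\binom{|R|}m$ subsets of $R$. Fix such an $R$, and apply Lemma~\ref{lemP} to $\h'=\h-V(P_0)-R$.

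Suppose that (i) holds. We join $P_0$ and the given paths into an $\ell$-cycle, each time applying Lemma~\ref{lemC} to the subgraph induced by two ends and the unused part of $R$. At most $\eta n$ vertices remain, and their number is divisible by $s$. So $P_0$ absorbs them.

Suppose that (ii) holds. Some $d$-set on which $w$ vanishes lies in at most $\gamma n^m$ edges of $\h'$ that are not heavy. Its degree in $\h'$ is at least $(\theta-O(\gamma))\binom nm$. Hence the weights of $m$ independent uniformly random vertices of $\h'$ form a heavy vector with probability at least $\theta-O(\gamma)$. Take $j$ from Lemma~\ref{lemT}, and let $A_0=\{v:|w(v)-1/p_j|\le\delta\}$. Then $|A_0|=(p_j+O(\delta))n$, and all but $O(\delta n)$ vertices outside $A_0$ have weight at most $\delta$. An edge that avoids these $O(\delta n)$ vertices and has fewer than $j$ vertices in $A_0$ is not heavy, because its $W$-value is at most $(\lambda_j-\frac12)/p_j+O(\delta)<s$. Thus $\h$ is $(j,\Delta)$-extremal.
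\end{proof}

\subsection{Proofs of Lemmas \ref{lemC} and \ref{lemA}}

These arguments follow known lines. Our absorbers are of the swapping type used in \cite{HSW}. Connecting and absorbing lemmas for $d\ge\ell$, and a statement close to Fact~\ref{fact:cut}, also appear in recent work of Sun \cite{Sun}.

Assume that $\delta_d(\h)\ge0.9\theta\binom nm$. By averaging, $\delta_i(\h)=\Omega(n^{k-i})$ for $i\le d$. If $d=\ell$, then $\theta\ge\theta_1>1-e^{-1/2}$, so $\delta_\ell(\h)\ge\frac13\binom ns$.

\begin{fact}\label{fact:cut}
Let $i\in\{1,\ell\}$. If the $i$-sets are colored with two colors, each used at least $\mu\binom ni$ times, then $\Omega_\mu(n^k)$ edges contain $i$-sets of both colors.
\end{fact}

\begin{proof}
Two random disjoint $i$-sets differ in color with probability $\Omega_\mu(1)$. Passing from one to the other a vertex at a time, we see that the same holds for a random pair $S+x$, $S+y$ with $|S|=i-1$. So for $\Omega_\mu(n^{i-1})$ sets $S$, coloring each vertex $x$ by the color of $S+x$ gives two classes of size $\Omega_\mu(n)$. If $i<d$, then every set $S+x+y$ has degree $\Omega(n^{k-i-1})$. If $i=d$ and $x$ is in the smaller class, then at most $\binom{n/2}s\le\frac14\binom ns$ of the edges containing $S+x$ have no further vertex in the larger class. In both cases $S$ lies in $\Omega_\mu(n^{k-i+1})$ of the required edges.
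\end{proof}

\begin{fact}\label{fact:walk}
Let $0<\mu\le1/4$. Suppose that in a graph on $M$ vertices, every partition into two parts of size at least $\mu M$ is crossed by at least $\e M^2$ edges. Then any two vertices of degree at least $\mu M$ are joined by $\Omega_{\e,\mu}(M^{b-1})$ walks of length $b$, for some $2\le b=O_\e(1)$.
\end{fact}

\begin{proof}
Let $u$ be one of the two vertices and $U_1$ its neighborhood. Obtain $U_{i+1}$ from $U_i$ by adding all vertices with at least $\e M/2$ neighbors in $U_i$. While $|U_i|\le(1-\mu)M$, this adds at least $\e M/2$ vertices. So $|U_i|\ge3M/4$ for some $i=O_\e(1)$. By induction, each vertex of $U_i$ is joined to $u$ by $\Omega_\e(M^{b-1})$ walks of some length $b\le i$. The sets obtained from the two given vertices share $M/2$ vertices, and we concatenate walks there.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemC}]
Let $\e\ll\mu\ll1/k$. Call disjoint $\ell$-sets $L,L'$ adjacent if $\deg(L\cup L')\ge\e n^{k-2\ell}$. This graph has minimum degree at least $\mu\binom n\ell$. Since $k>2\ell$, the Kneser graph on the $\ell$-subsets of a $k$-set is connected. So an edge containing $\ell$-sets of two colors contains two disjoint ones of different colors, and Fact~\ref{fact:cut} gives the hypothesis of Fact~\ref{fact:walk}. Almost all the resulting walks consist of pairwise disjoint $\ell$-sets. We complete one of them greedily to a path.
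\end{proof}

\begin{proof}[Proof of Lemma \ref{lemA}]
A set $Z$ of $2k-\ell-1$ vertices \emph{swaps} $x$ and $y$ if $Z+x$ and $Z+y$ span two-edge paths with the same ends. Let $G_\e$ be the graph of pairs swapped by at least $\e n^{2k-\ell-1}$ sets.

Consider a complete $k$-partite $k$-graph with classes of size two, with $x$ in the first class and $y$ in the second. Delete $x$, $y$ and one vertex from each of $\ell-1$ other classes. The remaining set swaps $x$ and $y$: the $\ell$ singleton classes form the joint, and the ends can be taken from the $k-\ell-1\ge\ell$ untouched classes. Now let $V=X\cup Y$ be a partition with $|X|,|Y|\ge\mu n$. By Fact~\ref{fact:cut} and supersaturation \cite{Erdos}, $\h$ contains $\Omega_\mu(n^{2k})$ such $k$-partite graphs with first class in $X$ and second class in $Y$. So for $\e\ll\mu$, every such partition is crossed by $\e n^2$ edges of $G_\e$.

Choose $\eta\ll\beta\ll c\ll\e_2\ll\e_1\ll\nu\ll\gamma,1/k$. By the last paragraph, the set $V_0$ of vertices of degree less than $\e_1n$ in $G_{\e_1}$ has size at most $\nu n$. Fact~\ref{fact:walk} applies to $G_{\e_2}$ with $\mu=\e_1$, and we can chain swaps along the walks it provides. Hence for distinct $u,x\notin V_0$ there are $\Omega_{\e_2}(n^b)$ sets $Z$ of some size $b=O_{\e_2}(1)$ such that $Z+u$ and $Z+x$ are spanned by systems of disjoint paths with the same pairs of ends.

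By \cite[Proposition 6.1]{KMO}, there is a $k$-partite $k$-graph $F$ with vertices $x_1,\dots,x_s$ such that $F$ and $F-\{x_1,\dots,x_s\}$ have spanning paths with the same ends. By supersaturation, $\h-V_0$ contains $\Omega(n^{|V(F)|})$ copies of $F$. Let $U=\{u_1,\dots,u_s\}$ be disjoint from $V_0$. Take a copy of $F$ and disjoint sets $Z_i$ as above for the pairs $u_i,x_i$. The shorter path of $F$ and the systems on the sets $Z_i+x_i$ form an \emph{absorber} for $U$. That is, they can be replaced by paths with the same ends that also cover $U$, namely the longer path of $F$ and the systems on the sets $Z_i+u_i$. Thus $U$ has at least $cn^b$ absorbers with $b$ vertices, for some $b\le1/c$.

For each $b\le1/c$, select every system of disjoint paths on $b$ vertices independently with probability $\beta n^{1-b}$. By the Chernoff and Markov inequalities, in some outcome $O_c(\beta n)$ systems are selected, $O_c(\beta^2n)$ pairs of them intersect, and each $U$ has $c\beta n/2$ selected absorbers. After the intersecting pairs are deleted, each $U$ still has $\eta n$ absorbers. Cover the rest of $V_0$ greedily by disjoint edges that avoid these systems. Then join all the paths by Lemma~\ref{lemC}, applied to $\h$ minus the other vertices already used. The resulting path has $O(\nu n)$ vertices and contains $V_0$. It absorbs any admissible set, $s$ vertices at a time.
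\end{proof}

\subsection{Proof of Lemma \ref{lemP}}

We use the weak regularity lemma and its terminology as in \cite[Section 2.2]{HZ}. We also use \cite[Lemma 2.7]{HZ} in the following form. Let $1/r\ll\e'\ll\delta$, and consider an $\e'$-regular $k$-tuple of density at least $\delta$, with $2\ell$ parts of size $r$ and the other parts of size $2r$. Then $O(1/(\e'\delta))$ disjoint paths cover all but $O(\e'r)$ of its vertices.

Choose $\e',1/t_0\ll\delta\ll\alpha,\e$, and take an $\e'$-regular partition with $t\ge t_0$ clusters of size $n_0$. Let $\mathcal K$ be the $k$-graph on $[t]$ formed by the regular $k$-tuples of density at least $\delta$. All but $\e n^k$ edges of $\h$ belong to such tuples. For $e\in\mathcal K$ and $M\in\binom e{2\ell}$ introduce a variable $z_{e,M}\ge0$. Maximize $s\sum z_{e,M}$ subject to
\[
\sum_{(e,M):\,i\in e}\big(1-\tfrac12\mathbf 1_{i\in M}\big)z_{e,M}\le1\qquad(i\in[t]).
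\]

Suppose that the maximum is at least $(1-\alpha)t$. Take an optimal solution with at most $t$ nonzero variables, and discard those smaller than $\alpha/s$. For each remaining pair $(e,M)$, reserve $\lfloor z_{e,M}n_0/2\rfloor$ vertices in each cluster of $M$ and twice as many in each other cluster of $e$. This can be done disjointly. The reserved tuples are $O(\e'/\alpha)$-regular, so the quoted lemma gives (i).

Otherwise, duality gives nonnegative weights on $[t]$ with sum less than $(1-\alpha)t$ that make all edges of $\mathcal K$ heavy. Give each vertex of $\h$ the weight of its cluster, or zero if it is in no cluster. Call this function $w'$, and let $w_0$ be its $\lceil\alpha n/2\rceil$th smallest value. Then $(1-\alpha/2)w_0\le1-\alpha$, so $w_0<1$. Also
\[
\sum_v(w'(v)-w_0)_+\le(1-\alpha-w_0)n+\alpha w_0n/2\le(1-w_0)n .
\]
Subtracting $w_0$ from all $k$ entries of a vector lowers $W$ by $sw_0$, and a vector with an entry $2s$ is heavy. So $w=\min\{2s,(w'-w_0)_+/(1-w_0)\}$ satisfies (ii). \qed

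\subsection{Proof of Lemma \ref{lemT}}

Let $E_1,\dots,E_{m+1}$ be independent exponential variables of mean one. For $x\in[0,\infty)^m$ define
\[
K(x)=\PP\big(x_1E_1+\dots+x_mE_m\le E_1+\dots+E_{m+1}\big).
\]
The vector $(E_i/\sum_{i'}E_{i'})_i$ is uniform on a simplex, so $K(x)$ is the relative volume of a cap. The following theorem proves a conjecture of Gaffke. A formal verification of it is reported in \cite{Fu}.

\begin{theorem}[Vlassis and Thomas \cite{VT}]\label{thmVT}
If $X_1,\dots,X_m$ are independent nonnegative random variables with $\EE X_i\le1$, then $\PP(K(X_1,\dots,X_m)\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.
\end{theorem}

Put $t_j=1/p_j$, and let $x^{(j)}$ have $j$ entries $t_j$ followed by $m-j$ zeros. Then $W(x^{(j)})=s$. The sum of $j$ coordinates of a uniform point of the simplex is distributed as the $j$th smallest of $m$ uniform points of $[0,1]$. Hence $K(x^{(j)})=\theta_j$. We prove the next result in the following subsection.

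\begin{proposition}\label{prop:K}
Let $1\le\ell<k/2$ and $1\le d\le k-1$. Every heavy $x\in[0,\infty)^m$ satisfies $K(x)\le\theta$. If equality holds, then $x$ is a permutation of $x^{(j)}$ for an optimal $j$. Every optimal $j$ satisfies $j=1$ or $j>2\ell$.
\end{proposition}

\begin{proof}[Proof of Lemma \ref{lemT}]
By Theorem~\ref{thmVT} and Proposition~\ref{prop:K}, independent nonnegative variables with means at most one form a heavy vector with probability at most $\theta$. The set of heavy vectors is closed, and the laws on $[0,2s]$ form a weakly compact set. So it suffices to show that if the probability equals $\theta$ for copies of $X$, then $X$ has mean one and takes only the values $0$ and $t_j$ for some optimal $j$.

We have $\EE X=1$, since otherwise moving a little mass to $2s$ would increase the probability. The law of $X$ is therefore a mixture of laws of mean one supported on sets $\{a,b\}$ with $0\le a\le1\le b\le2s$. Let $\nu$ be the mixing measure on pairs $(a,b)$. For $\nu^m$-almost every choice of pairs $(a_i',b_i')$, the corresponding product law gives the heavy vectors probability exactly $\theta$. By Theorem~\ref{thmVT}, the finite set $\prod_i\{a_i',b_i'\}$ then contains a heavy $x$ with $K(x)\ge\theta$. So it contains a permutation of some $x^{(j)}$ with $j$ optimal.

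This last condition is closed, so it holds for all choices of pairs from the support of $\nu$. Taking $m$ equal pairs shows that every $(a,b)$ in the support has $b=t_j$ for some optimal $j$, with $a=0$ unless $j=m$. Let $j$ be the least index that occurs.

If $j=m$, then $X\le t_m$ and only $x^{(m)}$ is heavy. So $\PP(X=t_m)=p_m$, and we are done. If $j<m$, then $(0,t_j)$ is an atom of $\nu$. Suppose that $\nu$ has other mass. Then with positive probability the first $m-1$ pairs are $(0,t_j)$ and $b_m'<t_j$. In that case a vector is heavy only if at least $j$ of its first $m-1$ entries are nonzero. This has probability less than $\theta_j$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:K}}

We first use local perturbations, in the spirit of Sz\'ekely and Bakirov \cite{SB}. They leave a one-parameter family of candidates, which the next lemma excludes.

\begin{lemma}\label{lem:1D}
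Let $\alpha\ge2$ and $\beta\ge1$ be integers, and let $0<a\le\alpha-1$ and $b\ge\beta$. Let $(Y,Z)$ have density proportional to $y^{\alpha-1}(a+b+1-y-z)^{\beta-1}$ on the triangle $y,z\ge0$, $y+z\le a+b+1$. Then $G(\zeta)=\PP(Y+\zeta Z\le a+\zeta)$ has no local maximum in $(0,1)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:K}]
The case $m=1$ is immediate, so let $m\ge2$. The function $K$ is symmetric, and $K(tx)<K(x)$ for heavy $x$ and $t>1$. Let $x$ maximize $K$ on the compact set $\{x_1\ge\dots\ge x_m\ge0,\ W(x)=s\}$. It suffices to show that $x=x^{(j)}$ with $j=1$ or $j>2\ell$.

Let $c_i=1/2$ for $i\le\min\{2\ell,m\}$, let $c_i=1$ for $2\ell<i\le m$, and let $c_{m+1}=s-\lambda_m\ge1$. This sequence is nondecreasing and has sum $s$. Put $y=(x_1-1,\dots,x_m-1,-1)$, so that $K(x)=F(y):=\PP(\sum_iy_iE_i\le0)$. As $F$ is invariant under positive scaling, $y$ maximizes $F$ on the cone
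\[
\Big\{y\ne0:\ y_1\ge\dots\ge y_{m+1},\ \sum_ic_iy_i=0\Big\}.
\]

Let $f$ be the density of $\sum_iy_iE_i$. It is log-concave, and it is positive because $y_1>0>y_{m+1}$. Let $\phi(t)=\prod_i(1-\mathrm iy_it)^{-1}$ be its characteristic function, and define
\[
g(z)=\int_0^\infty f(-zr)e^{-r}\,dr=\frac1{2\pi}\int_{-\infty}^\infty\frac{\phi(t)}{1-\mathrm izt}\,dt .
\]
Differentiating the inversion formula $F(y)=\frac12-\frac1\pi\int_0^\infty\operatorname{Im}\phi(t)\,\frac{dt}t$ gives $\partial_iF=-g(y_i)$.

Let $z_1>\dots>z_r$ be the distinct entries of $y$, and let $I_h=\{i:y_i=z_h\}$. Small perturbations that are constant on each $I_h$ and orthogonal to $c$ stay in the cone. Therefore
\begin{equation}\label{eq:KKT}
g(z_h)\text{ is proportional to the average of $c$ on $I_h$},
\end{equation}
and in particular $g(z_1)\le\dots\le g(z_r)$.

If only $y_1$ and $y_{m+1}$ were nonzero, then $f$ would have a strict maximum at $0$. This would give $g(y_2)=g(0)>g(y_{m+1})$, a contradiction. So at least three entries are nonzero, and $\phi(t)=O(|t|^{-3})$. Thus $g$ is continuously differentiable, and we may differentiate the inversion formula twice:
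\begin{equation}\label{eq:Hess}
\partial_i\partial_{i'}F=-(1+\mathbf 1_{i=i'})\,\frac{g(y_i)-g(y_{i'})}{y_i-y_{i'}} .
\end{equation}
Here the quotient means $g'(y_i)$ if $y_i=y_{i'}$.

A theorem of Ball \cite{Ball} (see also \cite[Section 2.5]{BGVV}) states that if $\Phi$ is log-concave on $\mathbb R^2$, with $\Phi(0)>0$ and $0<\int\Phi<\infty$, then $v\mapsto(\int_0^\infty\Phi(rv)\,dr)^{-1}$ is convex. Taking $\Phi(v_1,v_2)=f(v_1)e^{-v_2}\mathbf 1_{v_2\ge0}$ shows that $u=1/g$ is convex. The function $g$ is positive, is analytic on each open half-line, and tends to zero at $\pm\infty$. So $u$ is not constant on any interval. Since $u(z_h)\ge u(z_r)$, it follows that
\[
u'(z_h)>0\qquad\text{for all }h<r .
\]
We draw two conclusions.

(a) \emph{If $h<r$ and $|I_h|\ge2$, then $c$ is not constant on $I_h$.} Otherwise raise the first entry of $I_h$ and lower the last one at the same rate. We stay in the cone, and the first derivative of $F$ vanishes. By \eqref{eq:Hess} the second derivative is $-2g'(z_h)>0$, a contradiction.

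(b) \emph{If $h\le r-2$, then $|I_h|\ge2$.} Otherwise move in the direction $u(z_h)\mathbf 1_{I_h}-u(z_{h+1})\mathbf 1_{I_{h+1}}/|I_{h+1}|$. It is orthogonal to $c$ by \eqref{eq:KKT}, and the first derivative vanishes. By \eqref{eq:Hess} the second derivative is
\[
2u'(z_h)+\Big(1+\frac1{|I_{h+1}|}\Big)u'(z_{h+1})-2\,\frac{u(z_h)-u(z_{h+1})}{z_h-z_{h+1}} .
\]
This is positive by convexity, again a contradiction.

If $r=2$, then $x=x^{(j)}$ with $j=|I_1|$, and (a) gives $j=1$ or $j>2\ell$.

Suppose that $r\ge3$. By (a) and (b), each of $I_1,\dots,I_{r-2}$ contains both $2\ell$ and $2\ell+1$. So $r=3$ and $\alpha:=|I_1|>2\ell$, and then $|I_2|=1$ by (a). Put $\beta=|I_3|$, $a=\alpha-\ell$ and $b=\sum_{i\in I_3}c_i\ge\beta$, so that $a+b+1=s$. Then $x$ is a member of the family
\[
x(\zeta)=\frac s{a+\zeta}\,(\underbrace{1,\dots,1}_{\alpha},\zeta,0,\dots,0),\qquad0<\zeta<1,
\]
and all members satisfy $W(x(\zeta))=s$. With $Y=s(E_1+\dots+E_\alpha)/\sum_iE_i$ and $Z=sE_{\alpha+1}/\sum_iE_i$, we have $K(x(\zeta))=G(\zeta)$. This contradicts Lemma~\ref{lem:1D}.
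\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:1D}]
For $\sigma,\tau>0$ let $\rho(x)=(1-\sigma x)^{\alpha-1}(1-\tau x)^{\beta-1}$ on $[-1,1/\max\{\sigma,\tau\})$, and let $\rho=0$ to the right of this interval. All integrals are over $[-1,\infty)$. Put
\[
I=\int x\rho\,dx,\qquad I_1=-\frac{\partial I}{\partial\sigma},\qquad I_2=-\frac{\partial I}{\partial\tau},\qquad R=\rho(-1).
\]
Substituting $z=1+x$ shows that $G'(\zeta)$ is a negative constant times $I$, evaluated at $\sigma=\zeta/a$ and $\tau=(1-\zeta)/b$.

We need two identities. Write $-d\rho=\mu_1+\mu_2$, where
\[
d\mu_1=\frac{(\alpha-1)\sigma\rho}{1-\sigma x}\,dx,\qquad d\mu_2=\frac{(\beta-1)\tau\rho}{1-\tau x}\,dx .
\]
When $\beta=1$, we take $\mu_2$ to be the mass $(1-\sigma/\tau)_+^{\alpha-1}$ at $1/\tau$. In all cases $\sigma I_1=\int x^2d\mu_1$ and $\tau I_2=\int x^2d\mu_2$. Integration by parts gives, for every polynomial $\psi$,
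\begin{equation}\label{eq:parts}
\int\psi\,d\mu_1+\int\psi\,d\mu_2=\psi(-1)R+\int\psi'\rho\,dx .
\end{equation}
With $\psi=x^2$ we get
\begin{equation}\label{eq:id1}
\sigma I_1+\tau I_2=R+2I .
\end{equation}
Next let $T=\alpha\sigma+\beta\tau$ and
\[
\psi=(1-\sigma x)\big(1+(T-\tau)x\big)=(1-\tau x)\big(1+(T-\sigma)x\big)+(\tau-\sigma)Tx^2 .
\]
Integrate the first form against $\mu_1$ and the second against $\mu_2$. The multiples of $\int\rho\,dx$ in \eqref{eq:parts} cancel, and we get
\begin{equation}\label{eq:id2}
(\tau-\sigma)T\tau I_2=(1+\sigma)(1+\tau-T)R-CI,
\end{equation}
where $C=(\alpha+1)\sigma(T-\tau)+(\beta-1)\tau(T-\sigma)\ge0$.

Suppose that $G$ has a local maximum, corresponding to the point $(\sigma_0,\tau_0)$. There $I=0$ and $I_1/a\le I_2/b$. Since $a\sigma_0+b\tau_0=1$, identity \eqref{eq:id1} says that $R$ is a convex combination of $I_1/a$ and $I_2/b$. Hence
\begin{equation}\label{eq:crit}
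I=0,\qquad I_1\le(\alpha-1)R,\qquad I_2\ge\beta R\qquad\text{at }(\sigma_0,\tau_0).
\end{equation}

\smallskip\noindent\textbf{Case 1.} $\sigma_0\ge\tau_0$.
If $\beta=1$, then $I_2=0$, contrary to \eqref{eq:crit}. Let $\beta\ge2$. Taking $\psi=(x^2-1)^2/4$ in \eqref{eq:parts} gives $\int x^3\rho\,dx\ge I=0$. So
\[
\frac{I_1}{\alpha-1}-\frac{I_2}{\beta-1}=(\sigma_0-\tau_0)\int\frac{x^3\rho\,dx}{(1-\sigma_0x)(1-\tau_0x)}\ge(\sigma_0-\tau_0)\int x^3\rho\,dx\ge0 .
\]
Thus $I_2\le(\beta-1)R$, which also contradicts \eqref{eq:crit}.

\smallskip\noindent\textbf{Case 2.} $\sigma_0<\tau_0$.
Since $\beta\tau_0<1$, the segment from $(0,1/\beta)$ to $(\sigma_0,\tau_0)$ can be written as
\[
\sigma=\kappa t,\qquad\tau=(1-t)/\beta,\qquad0\le t\le t_0,
\]
with $\kappa>0$. Along it $\sigma<\tau\le1$ and $T=1+\sigma+ct$, where $c=(\alpha-1)\kappa-1$. Put
\[
\chi(t)=c(1+\tau)-T(\tau-\sigma),\qquad H(t)=\beta\tau(\tau-\sigma)T>0 .
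\]
Using $\beta\tau=1-t$, one checks that $H-(1+\sigma)(1+\tau-T)=t\chi$. So \eqref{eq:id2} becomes
\begin{equation}\label{eq:id3}
I_2/\beta-R=-(t\chi R+CI)/H .
\end{equation}
By \eqref{eq:crit}, this gives $\chi(t_0)\le0$.

We claim that $\chi<0$ on $(0,t_0)$. This is clear if $c\le0$. If $c>0$, then $T$ increases and $\tau-\sigma$ decreases, so $\chi$ is a convex quadratic. At $t_0$ we have
\[
0\ge\chi=c\big(1+\tau-t(\tau-\sigma)\big)-(1+\sigma)(\tau-\sigma)>c(1+\tau-t)-\tau=\big(c(\beta+1)-1\big)\tau .
\]
Hence $\chi(0)=(c(\beta+1)-1)/\beta<0$, and the claim follows by convexity.

Finally, \eqref{eq:id1} gives $t\,\frac{dI}{dt}=tI_2/\beta-\sigma I_1=I_2/\beta-R-2I$. By \eqref{eq:id3},
\[
\frac{dI}{dt}+\frac{2+C/H}t\,I=-\frac{\chi R}H>0\qquad(0<t<t_0).
\]
The integrating factor $\omega(t)=\exp\big(-\int_t^{t_0}(2+C/H)\frac{dt'}{t'}\big)$ tends to zero as $t\to0$, while $I$ stays bounded. So $\omega I$ increases strictly from the limit zero. Therefore $I>0$ at $t_0$, contrary to \eqref{eq:crit}.
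\end{proof}

\section{The Extremal Theorem}

Fix an optimal $j$, and write $\lambda=\lambda_j$, $p=p_j$ and $D=D_j$. By Proposition~\ref{prop:K}, either $j=1$ or $j>2\ell$. Note also that $k-j\ge d\ge\ell$.

Here is the plan for Theorem~\ref{thmE}. We find a partition $V=A\cup B$ for which almost all $k$-sets with $j$ vertices in $A$ are edges. A Hamilton $\ell$-cycle made of such edges needs $\lambda N$ vertices of $A$. We build a short path that covers the exceptional vertices and makes up for the difference between $\lambda N$ and $|A|$. We then complete it by a matching argument.

\subsection{Two auxiliary lemmas}

The first lemma is used when $j>1$. It will show that an exceptional vertex helps the cycle more than it helps the minimum degree. Let $\pi_i=\PP(\Bin(m-1,p)=i)$.

\begin{lemma}\label{lem:pi}
If $j>1$, then $k>\ell(2d+1)$, and for $1\le i<j$ we have
\begin{equation}\label{eq:pi}
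\pi_{i-1}+\dots+\pi_{j-2}<2\big(j-\max\{i,2\ell\}\big)\pi_{j-1}.
\end{equation}
\end{lemma}

The first assertion, together with Theorem~\ref{thmmain}, proves Corollary~\ref{cor}.

\begin{proof}
Let $Z\sim\Bin(m,p)$ and $r=m/s\le1$. Put
\[
u=j-\EE Z=\ell(1-p)+dp=\ell+(1-r)\lambda .
\]
Since $\theta\ge\theta_1>1-e^{-r/2}$, we have
\begin{equation}\label{eq:odds}
\frac{1-\theta}\theta<\frac2{r(1+r/4)} .
\end{equation}
Cantelli's inequality gives $\theta u^2\le(1-\theta)mp(1-p)$. So $4\ell d\,p(1-p)\le u^2<2sp(1-p)$, which is the first assertion.

Suppose that $2\ell\le i<j$. Let $x_b=t_j(b,1,\dots,1,0,\dots,0)$, with $i-1$ ones. For $b=2(j-i)+1$ this vector is heavy and has two distinct nonzero entries, so $K(x_b)<\theta$ by Proposition~\ref{prop:K}. Hence $K(x_b)\le\theta$ for some $1<b<2(j-i)+1$. Let $X_1=bt_j$ with probability $p/b$, let each other $X_h$ equal $t_j$ with probability $p$, and let the variables be zero otherwise. As $K$ is symmetric and nonincreasing, Theorem~\ref{thmVT} yields
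\[
\sum_{h\ge j}\pi_h+\frac pb\,(\pi_{i-1}+\dots+\pi_{j-1})\le\theta=\sum_{h\ge j}\pi_h+p\pi_{j-1}.
\]
This gives \eqref{eq:pi}.

For $i<2\ell$ it suffices to prove that $\Pi:=\pi_0+\dots+\pi_{j-2}<2(\lambda-\ell)\pi_{j-1}$. We have $\Pi=1-\theta-(1-p)\pi_{j-1}$. De Moivre's identity $\EE[(Z-mp)\mathbf 1_{Z\ge j}]=mp(1-p)\pi_{j-1}$ gives $u\theta\le r\lambda(1-p)\pi_{j-1}$. So by \eqref{eq:odds} we are done if
\begin{equation}\label{eq:suff}
\frac{2\lambda}{u(1+r/4)}\le2(\lambda-\ell)+1 .
\end{equation}
For $\ell\ge2$ this follows from $u\ge\ell$ and $\lambda\ge\ell+1$. For $\ell=1$ we have $u(1+r/4)\ge(3-2r)(1+r/4)$, which is at least $5/4$, and at least $4/3$ when $r\le7/8$. So \eqref{eq:suff} holds unless $\ell=1$, $j=3$ and $r>7/8$. In that case $s-m<m/7$, so either $s=m$ or $m\ge8$. Then $\pi_1/\pi_2=\frac{s-2}{m-2}<1.2$ and $\pi_0/\pi_1=\frac{s-2}{2(m-1)}<0.6$, whence $\Pi<1.92\pi_2$.
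\end{proof}

The second lemma is used when $j=1$, and it accounts for the term $\xi_1$. Its proof adapts the method of Frankl and F\"uredi \cite{FF} and uses two known results. A \emph{sunflower} with \emph{kernel} $J$ is a family of sets any two of which intersect in $J$.
\begin{itemize}
\item (F\"uredi \cite{Fur}.) Every $k$-graph $\G$ has a subgraph $\G^*$ with $\Omega(e(\G))$ edges such that, for each $e\in\G^*$, the family $\{e\cap e':e'\in\G^*,\,e'\ne e\}$ is closed under intersection and each of its members is the kernel of a sunflower of $k+1$ edges of $\G^*$.
\item (Frankl and Katona \cite{FK}.) Among any $\ell$ subsets of a set of size less than $\ell$, repetitions allowed, some $i\ge1$ have exactly $i-1$ common elements.
\end{itemize}

\begin{lemma}\label{lem:turan}
If $n'$ is large and $\G$ is a $k$-graph on $n'$ vertices with $\delta_d(\G)>\binom{n'-d-\ell-1}{m-\ell-1}$, then two edges of $\G$ are disjoint or share exactly $\ell$ vertices.
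\end{lemma}

\begin{proof}
Let $t=\max\{d,k-\ell-1\}$. Then $\G$, and hence $\G^*$, has $\Omega(n'^{\,t})$ edges. Call a subset of $e\in\G^*$ \emph{private} if it lies in no other edge of $\G^*$. Only $O(n'^{\,t-1})$ edges have a private subset of size less than $t$. So some $e\in\G^*$ has a minimal private subset $T$ with $|T|\ge t$. For each $x\in T$, the intersection of $e$ with a suitable other edge of $\G^*$ is a set $J_x$ with $J_x\cap T=T\setminus\{x\}$. Any intersection $J$ of one or more of the sets $J_x$ is a kernel as above. So for every edge $f$ there is an edge meeting $f$ exactly in $f\cap J$. It suffices to find $f$ and $J$ with $|f\cap J|\in\{0,\ell\}$.

Take sets $L\subseteq S\subseteq T$ with $|L|=\ell$ and $|S|=d$. Since $|e\setminus T|\le\ell+1$, the degree condition gives an edge $f\supseteq S$ with $|f\cap(e\setminus T)|\le\ell$. We may assume that some $z\in f$ lies in all the $J_x$. Then $z\in e\setminus T$, so
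\[
U=\Big(f\cap e\cap\bigcap_{x\in T\setminus L}J_x\Big)\setminus(L+z)
\]
has fewer than $\ell$ elements. By the Frankl--Katona theorem, some nonempty $I\subseteq L$ satisfies $|U\cap\bigcap_{x\in I}J_x|=|I|-1$. Then $J=\bigcap_{x\in I\cup(T\setminus L)}J_x$ meets $f$ in $(\ell-|I|)+1+(|I|-1)=\ell$ vertices.
\end{proof}

\subsection{Classification of vertices and $\ell$-sets}

Choose $1/n\ll\Delta\ll\eta\ll\e\ll1/k$, and let $\h$ be as in Theorem~\ref{thmE}. Given a partition $V=A\cup B$, the \emph{level} of a set is its number of vertices in $A$. An edge is \emph{low} if its level is less than $j$. A $k$-set is \emph{missing} if it has level exactly $j$ and is not an edge. Let $\mathrm{low}(Z)$ and $\mathrm{miss}(Z)$ count the low edges and the missing sets that contain $Z$.

Suppose that $\big||A|-pn\big|\le\delta n$ with $\delta\ge\Delta$. A $d$-set $S\subseteq B$ lies in $D(|A|)$ $k$-sets of level at least $j$, so the degree condition gives $\mathrm{miss}(S)\le\mathrm{low}(S)+O(\delta n^m)$. Sum this over all such $S$ containing a given set $Z$. Since $k-j\ge d$, we obtain
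\begin{equation}\label{eq:miss}
\mathrm{miss}(Z)=O\big(\mathrm{low}(Z)+\delta n^{k-|Z|}\big)\qquad\text{for all }Z\subseteq B\text{ with }|Z|\le d .
\end{equation}

\begin{claim}\label{clm:part}
There is a partition $V=A\cup B$ with $\big||A|-pn\big|\le\eta n$ such that
\begin{enumerate}
\item[(i)] there are at most $\eta^2n^k$ low edges and missing sets;
\item[(ii)] every $v\in B$ lies in $O(\e n^{k-1})$ low edges and missing sets;
\item[(iii)] every $v\in A$ lies in at least $\e n^{k-1}/2$ edges of level at most $j$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $A_0$ witness that $\h$ is $(j,\Delta)$-extremal. By \eqref{eq:miss} with $Z=\emptyset$, only $O(\Delta n^k)$ sets are missing with respect to $A_0$. Let $A$ be the set of vertices $v$ that lie in at least $\e n^{k-1}$ edges having fewer than $j$ vertices in $A_0\setminus\{v\}$. With respect to $A_0$, each vertex of $A\setminus A_0$ lies in $\e n^{k-1}$ low edges, and each vertex of $A_0\setminus A$ lies in $\Omega(n^{k-1})$ missing sets. So $|A\triangle A_0|=O(\Delta n/\e)$. This gives (i), (iii) and the bound on low edges in (ii). The rest of (ii) follows from \eqref{eq:miss}.
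\end{proof}

Fix this partition. For $v\in A$ let $i(v)$ be the least $i$ such that $v$ lies in at least $\e n^{k-1}/(2k)$ edges of level $i$. By (iii), $1\le i(v)\le j$. Let
\[
A_1=\{v\in A:i(v)<j\},\qquad A_2=\{v\in A:\mathrm{miss}(\{v\})>\e n^{k-1}\}.
\]
An $\ell$-set $L$ is \emph{typical} if $\mathrm{miss}(L)\le\e n^{k-\ell}$, and \emph{good} if it lies in at least $\e n^{k-\ell}$ edges of level at most $j$. By (i), $|A_1\cup A_2|\le\eta n$, and at most $\eta n^\ell$ of the $\ell$-sets are not typical.

Since $k-j\ge\ell$, every $\ell$-set of level at most $j$ lies in $\Omega(n^{k-\ell})$ $k$-sets of level $j$. If it is typical, then most of these are edges, so it is good. By \eqref{eq:miss}, every $\ell$-subset of $B$ is good.

\subsection{Building a short path $Q$}

Call an $\ell$-set \emph{standard} if it is typical and has level $\ell'$, where $\ell'=0$ if $j=1$ and $\ell'=\ell$ if $j>1$. A \emph{segment} is a path with standard ends. The \emph{gain} of a path $P$ is
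\[
g(P)=\begin{cases}
\frac12e(P)-|V(P)\cap A|&\text{if }j=1,\\[2pt]
\sum_{e\in P}(j-|e\cap A|)-\sum_L|L\cap B|&\text{if }j>1,
\end{cases}
\]
where $L$ runs over the ends and joints of $P$. In both cases a segment satisfies
\begin{equation}\label{eq:gain}
g(P)=\lambda e(P)-|V(P)\cap A|+\ell' ,
\end{equation}
and gains add when two segments are concatenated at a common end. A \emph{block} is a segment with two edges of level $j$ whose joint has level $1$ if $j=1$, and level $\ell$ if $j>1$. Blocks have gain zero.

For $v\in A$ put $g_v=2(j-\max\{i(v),2\ell\})$ if $j>1$, and $g_v=0$ if $j=1$. Our target gain is
\[
q=\lambda N-|A|,\qquad\text{where }|q|\le\eta n .
\]

\begin{claim}\label{clm:pieces}
Each of the following can be achieved with $O(1)$ new vertices, chosen outside any given set of $O(\eta n)$ vertices.
\begin{enumerate}
\item[(a)] Any two disjoint standard sets are the ends of a block.
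\item[(b)] A path with good ends, which lie in $B$ if $j=1$, extends to a segment of at least the same gain.
\item[(c)] Each $v\in A$ lies in a segment of gain at least $g_v$.
\item[(d)] If $j=1$, there is a segment of gain $-1/2$. If $j>1$, there are a segment of gain $-1$ and a one-edge segment of gain $0$.
\end{enumerate}
\end{claim}

\begin{proof}
Since $\eta\ll\e$, among any $\Omega(\e n^{k-\ell})$ edges containing an $\ell$-set $L$ there is one, say $f$, such that $f\setminus L$ consists of new vertices and all its $\ell$-subsets are typical. In (b) and (c) we choose every edge in this way.

(a) Fill the inner positions of a block with random new vertices from the appropriate sides. Each of the two $k$-sets is missing with probability $O(\e)$.

(b) Let $L$ be an end, and append an edge $f\supseteq L$ of level $i\le j$. As the new end take an $\ell$-set $L'\subseteq f\setminus L$ of largest possible level. If $L'$ is not standard, repeat the step once with an edge of level exactly $j$. The end is then standard. For $j=1$ we have added either one edge inside $B$, or two edges and one vertex of $A$. For $j>1$, a step changes the gain by $j-i-|L'\cap B|\ge j-i-(2\ell-i)_+\ge0$. Treat the other end in the same way.

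(c) Let $i=i(v)$. By averaging, some $\ell$-set $M\ni v$ of level $\min\{i,\ell\}$, whose other vertices are new, lies in $\Omega(\e n^{k-\ell})$ edges of level $i$. Take two of them meeting exactly in $M$, and choose ends of largest possible level. For $j=1$ this is a block. For $j>1$, each end together with $M$ contains $(2\ell-i)_+$ vertices of $B$. So the gain is at least $2(j-i)-2(2\ell-i)_+=g_v$, and we apply (b).

(d) Use edges of level $j$ with standard ends; they exist by Claim~\ref{clm:part}(i). A single edge has gain $-1/2$ if $j=1$, and gain $0$ if $j>1$. For $j>1$, two edges whose joint has exactly one vertex in $B$ have gain $-1$.
\end{proof}

The next claim is where the exact degree condition enters.

\begin{claim}\label{clm:gain}
Let $q'=q-\sum_{v\in A_1}g_v$. There are $O(\eta n)$ disjoint paths of length at most two that avoid $A_1$, satisfy the hypothesis of Claim~\ref{clm:pieces}(b), and have total gain at least $q'$.
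\end{claim}

\begin{proof}
We may assume that $q'>0$, so $|A|\le a_j$. Let $U=\pi_{j-1}\binom n{m-1}=\Omega(n^{m-1})$. For $|A|\le a<a_j$ we have
\begin{equation}\label{eq:step}
D(a+1)-D(a)=\binom a{j-1}\binom{n-d-a-1}{m-j}=(1+O(\eta))U .
\end{equation}

\smallskip\noindent\textbf{Case 1.} $j=1$.
Here $A_1=\emptyset$, and it suffices to find disjoint paths in $\h[B]$ with $2q$ edges in total. Let $b=a_1-|A|$, so that $2q\le2b+2$. We have
\[
\delta_d(\h[B])>D(a_1)-D(|A|)+\xi_1 .
\]
If $b\ge1$, then $\h[B]$ has $\Omega(bn^{k-1})$ edges by \eqref{eq:step}, and maximum vertex degree $O(\e n^{k-1})$ by Claim~\ref{clm:part}(ii). So it has a matching of size $2b+2$. If $b=0$ and $N$ is odd, then $2q=1$ and any edge of $\h[B]$ will do. If $b=0$ and $N$ is even, then $2q=2$ and we apply Lemma~\ref{lem:turan} to $\h[B]$.

\smallskip\noindent\textbf{Case 2.} $j>1$.
Now $q$ and $q'$ are integers, and $a_j-|A|=q-1$. Give each $k$-set $e$ the weight $\omega(e)=\binom{|e\cap B|}d/\binom{|B|}d$. Sets of level at most $j$ have weight of order $n^{-d}$. Averaging the degree condition over the $d$-subsets of $B$ and using \eqref{eq:step}, we get
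\begin{equation}\label{eq:avg}
\omega(\text{low edges})-\omega(\text{missing sets})>D(a_j)-D(|A|)\ge(1-\e)(q-1)U .
\end{equation}

An $\ell$-set that is not good lies in at most $\e n^{k-\ell}$ low edges and in $\Omega(n^{k-\ell})$ missing sets. So the low edges that contain such an $\ell$-set weigh, in total, no more than the missing sets.

For $v\in A_1$, the $k$-sets of level $i$ through $v$ have total weight $(\pi_{i-1}+O(\eta))\binom n{m-1}$. The edges of level less than $i(v)$ through $v$ have total weight $O(\e n^{m-1})$. The inequality \eqref{eq:pi} is strict and $\e\ll1/k$, so the low edges through $v$ weigh at most $(1-\e)g_vU$.

Let $\G$ consist of the low edges that avoid $A_1$ and have only good $\ell$-subsets. By \eqref{eq:avg} and the last two paragraphs,
\[
\omega(\G)>(1-\e)(q'-1)U .
\]
By Claim~\ref{clm:part}(ii) and the definition of $A_1$, the edges of $\G$ through any one vertex weigh $O(\e U)$. Hence a maximal matching in $\G$ has at least $q'$ edges. In each of $q'$ such edges choose two ends containing as many vertices of $A$ as possible. An edge of level $i$ then has gain $j-\max\{i,2\ell\}\ge1$.
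\end{proof}

\begin{claim}\label{clm:Q}
There is a segment $Q$ with $O(\eta n)$ vertices such that $A_1\cup A_2\subseteq V(Q)$, $g(Q)=q$, and $N-e(Q)$ is even.
\end{claim}

\begin{proof}
We apply Claim~\ref{clm:pieces} repeatedly, always choosing new vertices that are unused and outside $A_1\cup A_2$. Extend the paths from Claim~\ref{clm:gain} to segments by (b). Cover each remaining vertex of $A_1\cup A_2$ by its own segment, using (c). Add one block, so that the family is nonempty. The total gain is now at least $q$ and at most $O(\eta n)$. Add segments from (d) until it equals $q$, and join all the segments with blocks by (a).

If $j=1$, then $g(Q)=q$ gives $N-e(Q)=2|A\setminus V(Q)|$. If $j>1$ and $N-e(Q)$ is odd, attach a one-edge segment of gain zero by means of a block.
\end{proof}

\subsection{Completing the Hamilton cycle}

Let $N-e(Q)=2t$, and let $L_0$ and $L_t$ be the ends of $Q$. There are $2ts-\ell$ vertices outside $Q$. By \eqref{eq:gain}, exactly $2t\lambda-\ell'$ of them are in $A$. A block has $r=2s-\ell$ vertices outside its ends, and $2\lambda-\ell'$ of them are in $A$. So the vertices outside $Q$ are exactly enough, on each side, to form $t$ consecutive blocks from $L_0$ to $L_t$.

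Let $C=B\setminus V(Q)$ if $j=1$, and $C=A\setminus V(Q)$ if $j>1$. Then $|C|\ge(\ell+1)t-\ell$. For $v\notin V(Q)$, call an $\ell$-set $L\not\ni v$ \emph{$v$-bad} if $\mathrm{miss}(L+v)>\sqrt\e\,n^{k-\ell-1}$. Since $v\notin A_2$, we have $\mathrm{miss}(\{v\})=O(\e n^{k-1})$. So only $O(\sqrt\e\,n^\ell)$ sets are $v$-bad.

Order $C$ at random and cut it into $\lfloor|C|/\ell\rfloor$ disjoint $\ell$-sets. By Azuma's inequality, with high probability $O(\e n)$ of these are not typical and, for every $v$, $O(\sqrt\e\,n)$ of them are $v$-bad. Fix such an outcome, and choose standard sets $L_1,\dots,L_{t-1}$ among them.

Split the remaining vertices into classes $U_1,\dots,U_r$ of size $t$, one for each inner position of a block, with each class inside the side that its position requires. Form an $(r+1)$-partite $(r+1)$-graph on $[t],U_1,\dots,U_r$. Its edges are the tuples $(i,u_1,\dots,u_r)$ that give a block with ends $L_{i-1}$ and $L_i$.

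Each of the two $k$-sets of such a tuple contains one end, and the ends are typical. So each $i\in[t]$ lies in $O(\e t^r)$ non-edges. Now let $v\in U_h$. For all but $O(\sqrt\e\,t)$ values of $i$, neither $L_{i-1}$ nor $L_i$ is $v$-bad, and then the pair $i,v$ lies in $O(\sqrt\e\,t^{r-1})$ non-edges. Thus all vertex degrees are at least $(1-O(\sqrt\e))t^r$.

Daykin and H\"aggkvist \cite{DH} proved that an $(r+1)$-partite $(r+1)$-graph with classes of size $t$ and all vertex degrees at least $\frac r{r+1}t^r$ has a perfect matching. Such a matching gives $t$ blocks that, together with $Q$, form a Hamilton $\ell$-cycle. This proves Theorem~\ref{thmE}. \qed

\section{Concluding Remarks}

For $\ell<k/2$, the range left open by Theorem~\ref{thmmain} is $d<\ell$. The constructions $\h_j$ and Proposition~\ref{prop:K} remain valid there, so one might expect the same formula. This is false, even asymptotically.

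\begin{proposition}\label{prop:fail}
Let $d=1$ and $k=100\ell$, where $\ell$ is sufficiently large. Then there is $c>0$ such that $h_1^\ell(k,n)\ge(\theta+c)\binom n{k-1}$ for all large $n\in s\mathbb N$.
\end{proposition}

\begin{proof}
As $\ell\to\infty$, the Poisson approximation gives
\[
\theta_1\to1-e^{-50/99}<0.397,\qquad\theta_{k-2}\to\big(1+\tfrac{200}{99}\big)e^{-200/99}>0.4 .
\]
For $2\ell<j\le k-\ell$ we have $1-p_j\ge\ell/s$ and $j-mp_j\ge\ell(1-p_j)$. So Chebyshev's inequality gives $\theta_j\le ks/\ell^3\to0$. By Proposition~\ref{prop:K}, an optimal $j$ therefore satisfies $j>k-\ell$.

For such a $j$, add all $k$-subsets of $B$ to $\h_j$. An old edge has fewer than $\ell$ vertices in $B$, so it cannot be next to a new edge on an $\ell$-cycle. Neither type of edge gives a Hamilton $\ell$-cycle by itself. The vertices of $B$ now have relative degree $\theta+(1-p_j)^m+o(1)$, and those of $A$ have relative degree $\theta+\PP(\Bin(m,p_j)=j-1)+o(1)$.
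\end{proof}

Thus for $d<\ell$ a space barrier can be combined with a failure of connectivity, as in \cite{HZ2}. In general, one may add to $\h_j$ all $k$-sets with fewer than $j-s$ vertices in $A$. We do not know whether the best of these constructions gives the asymptotic threshold for all $d<\ell<k/2$.

\end{document}
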